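\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[toc,page]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{An identified direct effect for trials with rescue treatment:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
The two balanced estimands compare the arms of a trial with each patient's rescue time held at its value under control, or under active treatment. They are natural direct effects, and are not identified because rescue depends on disease severity, which treatment affects. We ask when the data nonetheless determine a weighted average of the two, whatever the joint law of the counterfactual severities. For any number of visits and arbitrary confounders, we give a necessary and sufficient condition for this to be possible throughout a family of arms that is closed under mixing. Its main case is that exchanging rescue times between patients cannot improve the mean outcome. With one visit, it says that the probability of rescue is monotonically related to the benefit of rescue. The resulting indirect effect satisfies the sharp null and monotonicity criteria, even though no natural effect need be identified. Under an explicit form of the condition, the direct effect is the intention-to-treat effect on a penalised outcome, and is essentially unique. Under shape restrictions on a scalar biomarker, such an effect is identified even when rescue is mandated by thresholds, so that positivity fails at every visit. We also develop an estimator with second-order bias, whose target remains an average of individual direct effects when the condition fails.

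\noindent\emph{Keywords}: Intercurrent events, Mediation, Post-treatment confounding, Positivity, Cyclic monotonicity, Composite strategy

\section{Introduction}

Rescue medication is usually started more often in the inferior arm of a trial, so the intention-to-treat effect mixes the effect of the study drug with that of rescue. The effect that would be seen without rescue avoids this mixing, but concerns a regime that is often unethical and poorly supported by the data. Michiels et al.\ (2020 \cite{michiels}) therefore proposed the `balanced estimand', in which every patient is rescued in both arms as they would have been under control. In a second version, rescue is as under active treatment. These are the pure and total natural direct effects (Robins and Greenland, 1992 \cite{rg}). Neither is identified, since disease severity is a post-treatment confounder (Avin et al., 2005 \cite{avin}). Michiels et al.\ handled one rescue visit by means of a sensitivity parameter.

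There are three main responses to this lack of identification. One adds assumptions that identify the natural effects, such as the absence of certain interactions, or a monotone effect of treatment on a binary confounder (Tchetgen Tchetgen and VanderWeele, 2014 \cite{ttv}). A second reports bounds (Miles et al., 2017 \cite{miles17}), which for a mediator measured once are solutions to optimal transport problems (Levis and Bonvini, 2026 \cite{levis}). A third replaces the mediator or confounder by a random draw (VanderWeele et al., 2014 \cite{vvr}; D\'iaz, 2024 \cite{diaz}; Rytgaard et al., 2026 \cite{rytgaard}). Miles (2023 \cite{miles23}) showed that the usual indirect effect of this last type can be non-zero when no patient has an indirect effect. He asked whether any nontrivial measure avoids this defect under post-treatment confounding.

We take a different route, similar in spirit to the local average treatment effect (Imbens and Angrist, 1994 \cite{ia}). We leave the cross-world dependence of the confounders unrestricted, and seek an identified number that is a weighted average of the two balanced estimands in every model compatible with the data. Such a number shares every sign on which the two agree, and the remainder of the total effect meets Miles' criteria.

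Theorem \ref{th:iff}, our main result, determines when this is possible. The answer depends on how rescue is allocated within an arm. Theorem \ref{th:comp} gives an explicit estimand and shows that it is unique. Theorems \ref{th:mono} and \ref{th:rd} derive the required property from clinical assumptions on blinded trials, the latter without positivity. Theorem \ref{th:est} concerns estimation. All results allow any number of visits. Proofs are in appendix \ref{app}.

\section{Setting}

Let $R$ be the randomised arm and $t=1,\dots,K$ the visits at which rescue can start. We work within a stratum of baseline covariates and omit them from the notation. Under treatment $r\in\{0,1\}$ and no earlier rescue, the covariates at visit $t$ are $L^r_t$, with history $H^r_t=(L^r_1,\dots,L^r_t)$. They may take values in any standard Borel space. The rescue time $T^r$ is the first visit at which the indicator $S^r_t$ equals 1, or $K+1$ if there is none. Let $Y^{rt}$ be the outcome under treatment $r$ and rescue time $t$, and let $Y^r=Y^{rT^r}$. Outcomes are bounded, and large values are favourable. We observe $R$, $T=T^R$, the history up to $T$, and $Y=Y^R$.

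We assume the structural equations
\begin{equation}\label{sem}
L^r_t=f^r_t(H^r_{t-1},\varepsilon_t),\quad S^r_t=s^r_t(H^r_t,\eta_t),\quad
Y^{rt}=y^r_t(H^r_t,\varepsilon_{t+1},\dots,\varepsilon_K,\zeta),
\end{equation}
where $H^r_{K+1}=H^r_K$, and $R,\varepsilon_1,\eta_1,\dots,\varepsilon_K,\eta_K,\zeta$ are independent. The outcome may be survival to a fixed horizon, with death recorded in $L_t$.

\subsection{Arms and couplings}

An \emph{arm} $P_r$ consists of three conditional laws for each visit:
\begin{itemize}
\item the law $Q^r_t$ of $L^r_t$ given $H^r_{t-1}$;
\item the rescue hazard $g^r_t=P(S^r_t=1|H^r_t)$;
\item the law of $Y^{rt}$ given $H^r_t$, with mean $V^r_t$ (also for $t=K+1$).
\end{itemize}
Under positivity, $0<g^r_t<1$, the arm is identified from the patients with $R=r$. We then call any function of the arms identified. Section \ref{sec:rd} drops positivity.

A \emph{coupling} of $(P_0,P_1)$ is any model (\ref{sem}) with these arms. All couplings give the same observed data law. In particular, the dependence between $L^0_t$ and $L^1_t$ is unrestricted.

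\subsection{Intermediate effects}

The balanced estimands are
\[
\beta_0=E\big(Y^{1T^0}-Y^{0T^0}\big),\qquad \beta_1=E\big(Y^{1T^1}-Y^{0T^1}\big).
\]
Both depend on the coupling. We call a number $\psi$ an \emph{intermediate effect} for $(P_0,P_1)$ if it lies between $\beta_0$ and $\beta_1$ in \emph{every} coupling.

In the true model, then, $\psi=(1-w)\beta_0+w\beta_1$ for some unknown $w\in[0,1]$. This is the treatment effect when a coin assigns each patient one of their own two rescue times, which is then used under both treatments. Moreover,
\[
E(Y^1-Y^0)-\psi=(1-w)E\big(Y^{1T^1}-Y^{1T^0}\big)+wE\big(Y^{0T^1}-Y^{0T^0}\big).
\]
This indirect effect is zero when all individual indirect effects are zero, and it cannot oppose their sign when they all have the same sign. These are the sharp null and monotonicity criteria of \cite{miles23}.

\section{Identification}

\subsection{A necessary and sufficient condition}

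A \emph{swap} of an arm $P$ is a coupling of $(P,P)$. It pairs patients from one arm, and lets each take over the partner's rescue time. The resulting changes in mean outcome are
\[
\Gamma=E(Y^{1T^0})-E(Y^1)=\beta_0,\qquad \Gamma'=E(Y^{0T^1})-E(Y^0)=-\beta_1 .
\]
We call $P$ \emph{well targeted} if $\Gamma\le0$ for every swap, \emph{adversely targeted} if $\Gamma\ge0$ for every swap, and \emph{reciprocal} if $\Gamma=\Gamma'$ for every swap. A swap preserves the distribution of rescue times. Good targeting thus concerns who is rescued, and allows rescue to be used too little or too much overall. All three properties depend only on $P$, so under positivity they are properties of the observed data law.

A \emph{mixture} of finitely many arms draws one of them at random, records its label in $L_1$, and then follows it. The pooled data of a trial, with $R$ as label, are an example.

\begin{theorem}\label{th:iff}
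Let $\cA$ be a family of arms that is closed under mixtures. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a function $\psi$ on $\cA\times\cA$ such that, in every coupling of two arms in which $\beta_0$ and $\beta_1$ have the same sign (negative, zero or positive), $\psi(P_0,P_1)$ has that sign.
\item[(b)] There is a function $\Phi$ on $\cA$ such that $\Phi(P_1)-\Phi(P_0)$ is an intermediate effect for all $P_0,P_1\in\cA$.
\item[(c)] All arms in $\cA$ are well targeted, or all are adversely targeted, or all are reciprocal.
\end{enumerate}
In the three cases of (c), $\Phi$ can be chosen so that its contrast lies in $[\beta_0,\beta_1]$, lies in $[\beta_1,\beta_0]$, or equals $(\beta_0+\beta_1)/2$, respectively.
\end{theorem}

There is therefore no middle ground. Either a single summary of each arm gives intermediate effects for all comparisons in the family, or no function of the data reproduces even the common sign of the two estimands throughout it. With one visit, as in \cite{michiels}, the condition is easy to state.

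\begin{corollary}\label{cor}
Let $K=1$, and let $\Delta=V_1-V_2$ be the conditional benefit of rescue. Let $\cA$ be generated from $P_0$ and $P_1$ by mixing. Then (a)--(c) hold if and only if the support of $(g_1,\Delta)$ in the pooled trial is monotone: the product $(g-g')(\Delta-\Delta')$ is non-negative for all pairs of its points, or non-positive for all pairs.
\end{corollary}

\subsection{A composite estimand}

We now construct $\Phi$ explicitly. A \emph{cost} is a sequence $c$ of continuous convex functions $c_1,\dots,c_K$ on $[0,1]$. At each visit at which a patient is still unrescued, we charge the cost of that patient's rescue hazard. The mean of the resulting composite outcome is
\[
\Theta_r(c)=E\Big\{Y-\sum_{t\le T\wedge K}c_t(g^r_t)\,\Big|\,R=r\Big\}.
\]
Put $G_t(a)=\max_{0\le p\le1}\{pa-c_t(p)\}$. Starting from $\phi^r_{K+1}=V^r_{K+1}$, define
\begin{equation}\label{rec}
U^r_t=E(\phi^r_{t+1}|H^r_t),\qquad A^r_t=V^r_t-U^r_t,\qquad \phi^r_t=U^r_t+G_t(A^r_t),
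\end{equation}
and let $\Phi_r(c)=E(\phi^r_1)$. Here $A^r_t$ is the benefit of rescuing now rather than waiting, and $\Phi_r$ is the largest composite mean that any rescue rule can attain.

The \emph{regret} $\kappa_r(c)=\Phi_r(c)-\Theta_r(c)$ is non-negative. It is zero exactly when $g^r_t$ maximises $pA^r_t-c_t(p)$ almost surely on $\{T^r\ge t\}$, for every $t$. For a smooth cost and interior hazards this means $A^r_t=c_t'(g^r_t)$, so that patients who benefit more are more likely to be rescued. When $K=1$, every well-targeted arm has zero regret for some cost.

\begin{theorem}\label{th:comp}
Fix a cost $c$, and let $\psi(c)=\Phi_1(c)-\Phi_0(c)$.
\begin{enumerate}
\item[(a)] In every coupling, $\beta_0\le\psi(c)+\kappa_0(c)$ and $\beta_1\ge\psi(c)-\kappa_1(c)$. If both regrets vanish, then
\[
\beta_0\le\psi(c)=\Theta_1(c)-\Theta_0(c)\le\beta_1 .
\]
\item[(b)] Whatever the regrets, $\psi(c)=E(Y^{1\tau}-Y^{0\tau})$ in every coupling, where the rescue time $\tau$ has hazard
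\[
p_t=\frac{G_t(A^1_t)-G_t(A^0_t)}{A^1_t-A^0_t}\in[0,1]\qquad(0/0=0).
\]
\item[(c)] On the family of all arms with zero regret under $c$, the summary $\Phi(c)$ is, up to an additive constant, the only one whose contrasts are all intermediate effects.
\end{enumerate}
\end{theorem}

Part (a) shows that the composite strategy of the ICH E9(R1) addendum (2019 \cite{ich}), with a suitable penalty, yields an average of natural direct effects. It also bounds the distance from $\psi(c)$ to such an average by the larger regret. Part (b) is a safeguard: even with a poorly chosen cost, each patient is rescued at the same time under both treatments.

\subsection{Blinded trials with monotone severity}

Theorem \ref{th:iff} concerns all comparisons in a family. For one given trial less is needed, and the two arms need not share a cost. Define the benefit of starting rescue one visit earlier as
\[
\delta^r_t=V^r_t-E(V^r_{t+1}|H^r_t).
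\]

\begin{assumption}\label{as:m}
Each $L_t$ is real. In both arms, $Q_t^r$ is stochastically non-decreasing, and $g^r_t$ and $\delta^r_t$ are non-decreasing, in each component of the history.
\end{assumption}

\begin{assumption}\label{as:b}
At every history, $g^1_t=g^0_t$, the law $Q^1_t$ is stochastically no larger than $Q^0_t$, and $\delta^1_t\le\delta^0_t$.
\end{assumption}

Assumption \ref{as:m} says that sicker patients tend to stay sicker, are rescued more readily, and gain more from rescue. Assumption \ref{as:b} says that rescue is blind to the arm, that the drug lowers severity, and that it does not enhance the effect of rescue. Neither restricts the coupling, and both are restrictions on the observed data law under positivity.

Let $\beta_0^*$ and $\beta_1^*$ be the balanced estimands in the \emph{rank-preserving} coupling, where $\varepsilon_t$ is uniform and $f^r_t$ is the quantile function of $Q^r_t$.

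\begin{theorem}\label{th:mono}
Under assumption \ref{as:m}, each arm is well targeted, and $\beta_0\le\beta_0^*$ and $\beta_1\ge\beta_1^*$ in every coupling. If assumption \ref{as:b} also holds, then $\beta_0^*\le\beta^*_1$, and the set of intermediate effects is exactly $[\beta_0^*,\beta_1^*]$.
\end{theorem}

In such trials, an analysis that assumes rank preservation estimates an average of the true balanced estimands, however badly rank preservation fails.

\subsection{Identification without positivity}\label{sec:rd}

Protocols often mandate rescue above a threshold and forbid it below. The arms are then not identified, but an intermediate effect can be.

\begin{assumption}\label{as:r}
$Q^r_t$, $g^r_t$ and $\delta^r_t$ depend on the history only through its last component $l$. The hazard tends to 0 as $l\to-\infty$ and to 1 as $l\to\infty$. Each $Q^r_t$ has support $\mathbb R$ and is weakly continuous in $l$. The functions $\delta^r_t$ and $V^r_t$ are continuous in $l$.
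\end{assumption}

The hazards may have jumps, and may equal 0 or 1. For $0<p<1$, let $\ell_t(p)=\inf\{l:g^r_t(l)\ge p\}$. Working backwards from $t=K$ within arm $r$, define $c^r_t(p)=\int_0^p b^r_t(q)\,dq$, where
\begin{equation}\label{rd}
\begin{split}
b^r_t(p)={}&\lim_{l\downarrow\ell_t(p)}E(Y|H_{t-1}=h,L_t=l,T=t)\\
&-\lim_{l\uparrow\ell_t(p)}E\Big\{Y-\sum_{t<s\le T\wedge K}c^r_s(g^r_s)\,\Big|\,H_{t-1}=h,L_t=l,T>t\Big\}.
\end{split}
\end{equation}
The limits refer to the continuous versions of the regressions. Put $\psi_r=\Theta_1(c^r)-\Theta_0(c^r)$.

\begin{theorem}\label{th:rd}
Under assumptions \ref{as:m} and \ref{as:r}, expression (\ref{rd}) does not depend on $h$, the numbers $\psi_0$ and $\psi_1$ are identified from the observed data, and
\[
\beta_0\le\psi_1,\qquad\psi_0\le\beta_1
\]
in every coupling. Assumption \ref{as:b} implies the testable inequality $\psi_1\le\psi_0$. Whenever this inequality holds, every number in $[\psi_1,\psi_0]$ is an intermediate effect.
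\end{theorem}

Suppose that rescue occurs exactly when $L_t$ exceeds a threshold. Then $c^r_t(p)=\lambda^r_tp$, and $\psi_r$ is the intention-to-treat effect on $Y-\lambda^r_T$, where $\lambda^r_{K+1}=0$. The penalties are those for which the regression of $Y-\lambda^r_T$ in arm $r$ has no jump at any threshold. No regression is evaluated away from the data, although the monotonicity assumptions do concern unobserved regions.

\section{Estimator}

We estimate $\psi(c)$ for a cost such that each $\gamma_t=G_t'$ exists and is Lipschitz with constant $\Lambda$. Let $S_t=I(T=t)$.

\begin{enumerate}
\item On an independent training sample, choose $c$. In each arm, estimate $g_t$, $V_t$ and $U_t$. Put $\hat A_t=\hat V_t-\hat U_t$ and $\hat\gamma_t=\gamma_t(\hat A_t)$.
\item Form the weights $w_{1t}=\hat\gamma_t/\hat g_t$ and $w_{0t}=(1-\hat\gamma_t)/(1-\hat g_t)$.
\item For each of the $n$ patients in the main sample, let $Z_{K+1}=Y$ and, for $t=T\wedge K,\dots,1$,
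\[
Z_t=\hat U_t+G_t(\hat A_t)+S_tw_{1t}(Y-\hat V_t)+(1-S_t)w_{0t}(Z_{t+1}-\hat U_t).
\]
\item Let $\hat\psi$ be the difference between the arm means of $Z_1$, and $\hat\sigma$ its usual two-sample standard error.
\end{enumerate}

\begin{theorem}\label{th:est}
Suppose that the weights are at most $W$.
\begin{enumerate}
\item[(a)] Given the training sample, $|E(Z_1|R=r)-\Phi_r(c)|$ is at most
\[
\sum_{t=1}^K W^{t-1}E\Big[I(T\ge t)\Big\{W|\hat g_t-g_t|\big(|\hat V_t-V_t|+|\hat U_t-U_t|\big)+\tfrac{\Lambda}{2}(\hat A_t-A_t)^2\Big\}\Big|R=r\Big].
\]
Suppose that this is $o_p(n^{-1/2})$ in both arms, that $Z_1$ is uniformly bounded with variances bounded away from zero, and that $0<P(R=1)<1$. Then $\{\hat\psi-\psi(c)\}/\hat\sigma$ is asymptotically standard normal.
\item[(b)] Suppose that arm $r$ has zero regret under a cost $c^*$, and that each $c_t-c^*_t$ vanishes at 0 and has a continuous derivative bounded by $\epsilon$ in absolute value. Then $\kappa_r(c)\le\Lambda K^3\epsilon^2/2$.
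\end{enumerate}
\end{theorem}

The Wald interval thus covers an average of individual direct effects for any cost. If both arms share a zero-regret cost that is learned with $\epsilon=o_p(n^{-1/4})$, its target is within $o_p(n^{-1/2})$ of $[\beta_0,\beta_1]$.

Under zero regret, $g_t=\gamma_t(A_t)$, and one can take $\hat g_t=\hat\gamma_t$. All weights then equal 1, however close the hazards are to 0 or 1. Consider, for example, the cost
\[
c_t(p)=\lambda_tp+\nu_t\{p\log p+(1-p)\log(1-p)\},\qquad\nu_t>0,
\]
which corresponds to a hazard that is logistic in the benefit. With $\lambda_{K+1}=0$, step 3 reduces to
\[
Z_1=Y-\lambda_T+\sum_{t\le T\wedge K}\nu_t\log\frac{1}{\hat g_t^{S_t}(1-\hat g_t)^{1-S_t}} .
\]
The inverse probabilities now enter through their logarithms, which are added to the outcome.

\section{Illustration}

Let $K=1$, and let $L^0\sim N(0,1)$ and $L^1\sim N(-1,1)$ be jointly normal with correlation $\rho$. Patients are rescued exactly when $L>0$. The outcome is $-L$ without rescue and 1 with rescue. It is unbounded, but every quantity below is an elementary normal integral.

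The benefit at the threshold is 1 in both arms, so the composite outcome is $Y-S_1$. Its contrast is $\psi=0.684$, whereas the intention-to-treat effect is $0.343$. The balanced estimands are $\beta_0=0.5-0.399(1-\rho)$ and $\beta_1=0.841+0.242(1-\rho)$. As table \ref{tab} shows, the data do not even determine the sign of $\beta_0$, yet $\psi$ is always an average of the two.

\begin{table}[h]
\centering
\begin{tabular}{rrrrr}
\toprule
$\rho$ & $\beta_0$ & $\psi$ & $\beta_1$ & $w$\\
\midrule
1 & 0.500 & 0.684 & 0.841 & 0.54\\
0.8 & 0.420 & 0.684 & 0.890 & 0.56\\
0 & 0.101 & 0.684 & 1.083 & 0.59\\
$-1$ & $-0.298$ & 0.684 & 1.325 & 0.61\\
\bottomrule
\end{tabular}
\caption{Four couplings with the same observed data law, and the weight $w$ for which $\psi=(1-w)\beta_0+w\beta_1$.}\label{tab}
\end{table}

To see the condition fail, let $L$ be uniform on $\{1,2,3\}$ in both arms, with hazards $(1/4,1/2,3/4)$, benefits $(0,1,0)$ and outcome 0 without rescue. The couplings $L^1=L^0+1$, $L^1=L^0$ and $L^1=L^0-1$ (modulo 3) give $\beta_0=\beta_1=-1/12$, $0$ and $1/12$, respectively. No intermediate effect exists.

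\section{Discussion}

We have characterised the families of arms on which an average of the two natural direct effects is identified under post-treatment confounding. On these families, and for the trials of theorems \ref{th:mono} and \ref{th:rd}, this answers the question of \cite{miles23} affirmatively, without identifying the natural effects themselves. We make no such claim for the unrestricted model. Our converse concerns requirement (a) of theorem \ref{th:iff}, which is not the same as Miles' criteria.

Several of the ideas come from economics. The balanced estimands are analogues of the Laspeyres and Paasche indices, and theorem \ref{th:comp}(a) parallels the bounds of Kon\"us (1939 \cite{konus}) on the cost of living. The reciprocal case parallels the exact index numbers of Diewert (1976 \cite{diewert}). The construction of $\Phi$ from cycles is due to Rockafellar (1966 \cite{rock}), and was used for allocation rules by Rochet (1987 \cite{rochet}). Recursion (\ref{rec}) is standard in dynamic discrete choice (Rust, 1987 \cite{rust}; Hotz and Miller, 1993 \cite{hm}). Kruse and Strack (2015 \cite{ks}) showed that threshold stopping rules are optimal for suitable time-dependent prices. The extremality of the rank-preserving coupling goes back to R\"uschendorf (1985 \cite{rusch}), and the estimator follows the sequential augmentation of Bang and Robins (2005 \cite{br}). To our knowledge, the use of these tools to identify direct effects under post-treatment confounding, and the converse in theorem \ref{th:iff}, are new.

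Other recent work has different targets. Tamano (2026 \cite{tamano}) bounds the no-rescue effect under deterministic rescue. McClean and D\'iaz (2025 \cite{mcclean}) handle positivity violations by reweighting the population, whereas our effects average over all patients. Kawakami and Tian (2026 \cite{kt}) accumulate identified natural effects along treatment levels. Our uniqueness proof uses a similar path, but only as a device.

Some limitations remain. The weight $w$ is not identified, so an investigator who wants $\beta_0$ itself still needs bounds or a sensitivity analysis. Model (\ref{sem}) excludes unmeasured common causes of severity and outcome. With high-dimensional covariates, good targeting is a strong restriction, and the regrets should be estimated and reported. Finally, we have not treated censoring, or the sampling theory of the one-sided limits in (\ref{rd}).

\begin{appendices}
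\section{Proofs}\label{app}

Let $\cF_t=\sigma(\varepsilon_1,\dots,\varepsilon_t,\eta_1,\dots,\eta_{t-1})$ and $\cG_t=\sigma(\cF_t,\eta_t)$. Independence of the errors gives, in every coupling,
\begin{equation}\label{ci}
P(S^r_t=1|\cF_t)=g^r_t,\qquad L^r_{t+1}|\cG_t\sim Q^r_{t+1}(\cdot|H^r_t),\qquad E(Y^{rt}|\cG_t)=V^r_t,
\end{equation}
and $E(Y^{r,K+1}|\cG_K)=V^r_{K+1}$. We may add an independent uniform coordinate to each $\eta_t$ in order to generate further rescue times.

We also use the Hoeffding--Fr\'echet inequality. If $X$ and $X'$ are bounded, with quantile functions $q$ and $q'$, then $E(XX')\le\int_0^1q(u)q'(u)\,du$.

\subsection{Proof of theorem \ref{th:iff}}

Clearly (b) implies (a).

\emph{(a) implies (c).} Let $\Sigma\subset\mathbb R^2$ be the set of pairs $(\Gamma,\Gamma')$ over all swaps of all arms in $\cA$. Interchanging the two copies shows that $\Sigma$ is symmetric about the diagonal.

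It is also convex. Given swaps of $P$ and $P'$, take independent errors for the two, and add to $\varepsilon_1$ a random label, shared by both copies, that selects which swap is followed. This is a swap of a mixture of $P$ and $P'$, and its $(\Gamma,\Gamma')$ is the corresponding average.

The swap in which both copies have the same equations and errors has $\beta_0=\beta_1=0$. Hence $\psi(P,P)=0$ for all $P\in\cA$. A swap with $\Gamma\Gamma'<0$ would have $\beta_0$ and $\beta_1$ of the same non-zero sign, contradicting (a). So $xy\ge0$ for all $(x,y)\in\Sigma$.

If $\Sigma$ lies in one of the two closed quadrants that remain, then all arms are well targeted or all are adversely targeted. Otherwise, by symmetry and convexity, $\Sigma$ contains points $(a,a)$ and $(-b,-b)$ with $a,b>0$. Suppose that it contains $(x,y)$ with $x\ne y$. Some convex combination of $(x,y)$, with positive weight, and one of these two points has coordinate sum zero. Its coordinates are unequal, so their product is negative. This is impossible, and all arms are therefore reciprocal.

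\emph{(c) implies (b).} Take arms $P^{(1)},\dots,P^{(m)}\in\cA$, and for each $j$ a coupling $\pi_j$ of $(P^{(j)},P^{(j+1)})$, with indices modulo $m$. We build a swap of the uniform mixture of these arms.

Each error is the vector of the corresponding errors of $\pi_1,\dots,\pi_m$, taken independent, and $\varepsilon_1$ also contains a uniform index $J$. Copy 0 receives label $J$, and copy 1 receives label $J+1$. With label $j$, copy 0 uses the control equations and errors of $\pi_j$. With label $j+1$, copy 1 uses the active equations and errors of $\pi_j$. After the label is drawn, each copy's equations refer only to its own history, so this is a model of the form (\ref{sem}). Given $J=j$, the pair follows $\pi_j$. Thus
\begin{equation}\label{cyc}
\Gamma=\frac1m\sum_j\beta_0(\pi_j),\qquad\Gamma'=-\frac1m\sum_j\beta_1(\pi_j).
\end{equation}

Suppose that all arms are well targeted. Let $\bar\beta(P,P')$ be the supremum of $\beta_0$ over couplings of $(P,P')$, which is finite. By (\ref{cyc}), its sum around any cycle of arms is at most zero. Fix $P_*\in\cA$, and let $\Phi(P)$ be the supremum of the sums of $\bar\beta$ along finite chains from $P_*$ to $P$. Closing a chain gives $\Phi(P)\le-\bar\beta(P,P_*)<\infty$. Extending a chain gives $\Phi(P')-\Phi(P)\ge\bar\beta(P,P')$.

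Hence $\beta_0\le\Phi(P_1)-\Phi(P_0)$ in every coupling of $(P_0,P_1)$. Interchanging the arms of a coupling turns $\beta_0$ into $-\beta_1$, so also $\Phi(P_1)-\Phi(P_0)\le\beta_1$. The adversely targeted case follows on replacing $Y$ by $-Y$.

If all arms are reciprocal, (\ref{cyc}) gives $\sum_j(\beta_0+\beta_1)(\pi_j)=0$. The case $m=2$ shows that $s(P,P')=(\beta_0+\beta_1)/2$ is antisymmetric and does not depend on the coupling. The case $m=3$ shows that $s(P,P')=s(P_*,P')-s(P_*,P)$. Take $\Phi=s(P_*,\cdot)$. \qed

\subsection{Proof of corollary \ref{cor}}

Write $g=g_1$. By (\ref{ci}), a swap has
\[
\Gamma=E\{g(L^0)\Delta(L^1)\}-E\{g(L)\Delta(L)\},
\]
and any joint law of $(L^0,L^1)$ with the right marginals can occur.

If the pooled support is increasing, then $(g,\Delta)$ is comonotone in every arm of $\cA$, and the Hoeffding--Fr\'echet inequality gives $\Gamma\le0$. The decreasing case is symmetric.

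Conversely, take distinct points $(g_j,\Delta_j)$, $j=1,\dots,m$, in the pooled support, with small disjoint neighbourhoods. Let $\mu_j$ be the law of $L$ given that $(g,\Delta)$ is in the $j$th neighbourhood. For small $\alpha>0$, use the joint law $\alpha\sum_j\mu_j\otimes\mu_{j+1}$, with the remaining mass on the diagonal. Now let the neighbourhoods shrink.

For $m=2$, we get $\Gamma/\alpha\to-(g_1-g_2)(\Delta_1-\Delta_2)$. Good or adverse targeting thus forces a monotone support. For $m=3$, we get $(\Gamma-\Gamma')/\alpha\to\sum_j(g_j\Delta_{j+1}-g_{j+1}\Delta_j)$, which is twice the signed area of the triangle. Reciprocity thus forces the support into a line, which is monotone. \qed

For an increasing support, let $b(p)$ be the smallest $\Delta$ among support points with $g\ge p$, or the largest $\Delta$ if there are none. At any support point, $b\le\Delta$ to the left of $g$ and $b\ge\Delta$ to the right. So $c_1(p)=\int_0^pb$ has zero regret, as claimed before theorem \ref{th:comp}.

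\subsection{Proof of theorem \ref{th:comp}}

Let $B_t(a,p)=G_t(a)-pa+c_t(p)\ge0$. Let $\tau$ be a rescue time with $\{\tau=t\}\in\cG_t$ for $t\le K$, and with hazard $p_t=P(\tau=t|\cF_t)$ on $\{\tau\ge t\}$. By (\ref{rec}),
\[
\phi^r_t=p_tV^r_t+(1-p_t)U^r_t-c_t(p_t)+B_t(A^r_t,p_t).
\]
Multiplying by $I(\tau\ge t)$ and using (\ref{ci}) gives
\begin{align*}
E\{I(\tau\ge t)\phi^r_t\}={}&E\{I(\tau=t)Y^{rt}\}+E\{I(\tau>t)\phi^r_{t+1}\}\\
&+E\big[I(\tau\ge t)\{B_t(A^r_t,p_t)-c_t(p_t)\}\big].
\end{align*}
Summing over $t$, we obtain for both $r$
\begin{equation}\label{id}
E\Big\{Y^{r\tau}-\sum_{t\le\tau\wedge K}c_t(p_t)\Big\}=\Phi_r-E\sum_{t\le\tau\wedge K}B_t(A^r_t,p_t).
\end{equation}
The choice $\tau=T^r$ shows that
\begin{equation}\label{reg}
\kappa_r=E\sum_{t\le T^r\wedge K}B_t(A^r_t,g^r_t),
\end{equation}
which proves the stated criterion for zero regret.

(a) Take $\tau=T^0$ and $r=1$ in (\ref{id}), and subtract $\Theta_0$. The costs cancel, leaving $\beta_0\le\Phi_1-\Theta_0=\psi(c)+\kappa_0$. The choice $\tau=T^1$ and $r=0$ likewise gives $\beta_1\ge\Theta_1-\Phi_0=\psi(c)-\kappa_1$.

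(b) The function $G_t$ is non-decreasing and 1-Lipschitz, so the stated $p_t$ lies in $[0,1]$. It satisfies $B_t(A^1_t,p_t)=B_t(A^0_t,p_t)$. Subtract the two versions of (\ref{id}).

(c) Let $\Psi$ be another such summary, and fix a coupling of two zero-regret arms $P_0$ and $P_1$. For $j=0,\dots,m$, define an arm $P^{(j)}$ on the same probability space. Its covariates are $(L^0_t,L^1_t)$, its outcomes are $(1-j/m)Y^{0t}+(j/m)Y^{1t}$, and its hazard is the smallest maximiser of $pA_t-c_t(p)$, with $A_t$ computed in that arm. It has zero regret. Let $\tau_j$ be its rescue time, and put $u_j=E(Y^{1\tau_j}-Y^{0\tau_j})$.

The arms $P^{(j)}$ and $P^{(j+1)}$ are coupled with $\beta_0=u_j/m$ and $\beta_1=u_{j+1}/m$. By (a), $u_j\le u_{j+1}$. The increments of both $\Psi$ and $\Phi$ lie in $[u_j/m,u_{j+1}/m]$. Summing over $j$, the increment of $\Psi-\Phi$ from $P^{(0)}$ to $P^{(m)}$ is at most $(u_m-u_0)/m$ in absolute value.

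The arms $P_0$ and $P^{(0)}$ are coupled with identical potential outcomes, so $\Psi$ agrees on them, and so does $\Phi$. The same holds for $P_1$ and $P^{(m)}$. Since the $u_j$ are uniformly bounded, letting $m\to\infty$ shows that $\Psi-\Phi$ takes the same value at $P_0$ and $P_1$. \qed

\subsection{Proof of theorem \ref{th:mono}}

Let $F^s_t=1-\prod_{k\le t}(1-g^s_k)$. This is a non-decreasing function of $H^s_t$, and equals $P(T^s\le t|\varepsilon_1,\dots,\varepsilon_K)$. Write
\[
Y^{rT^s}=Y^{r,K+1}+\sum_{t\le K}I(T^s\le t)(Y^{rt}-Y^{r,t+1}).
\]
By (\ref{ci}),
\begin{equation}\label{tel}
E(Y^{rT^s})=E(Y^{r,K+1})+\sum_{t\le K}E\{F^s_t(H^s_t)\,\delta^r_t(H^r_t)\}.
\end{equation}

We claim that the rank-preserving coupling maximises $E\{u(H^0_t)v(H^1_t)\}$ for all bounded non-decreasing $u$ and $v$. This is trivial for $t=0$. Let $q^r(h,\cdot)$ be the quantile function of $Q^r_t(\cdot|h)$. Applying the Hoeffding--Fr\'echet inequality conditionally on the past errors bounds the expectation by
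\[
\int_0^1E\Big[u\{H^0_{t-1},q^0(H^0_{t-1},x)\}\,v\{H^1_{t-1},q^1(H^1_{t-1},x)\}\Big]dx,
\]
with equality under rank preservation. For each $x$, both factors are non-decreasing in their histories. The claim follows by induction.

By (\ref{tel}), rank preservation therefore maximises $E(Y^{1T^0})$ and $E(Y^{0T^1})$. Hence $\beta_0\le\beta_0^*$ and $\beta_1\ge\beta_1^*$. For two copies of one arm, $\beta_0^*=0$, so the arm is well targeted.

Under assumption \ref{as:b}, $F^0_t=F^1_t=F_t$, and the rank-preserving coupling has $H^1_t\le H^0_t$ by induction. In that coupling, (\ref{tel}) gives
\[
\beta_1^*-\beta_0^*=\sum_{t\le K}E\big[\{F_t(H^0_t)-F_t(H^1_t)\}\{\delta^0_t(H^0_t)-\delta^1_t(H^1_t)\}\big]\ge0 .
\]
Every number in $[\beta_0^*,\beta_1^*]$ is thus an intermediate effect. The rank-preserving coupling excludes all others. \qed

\subsection{Proof of theorem \ref{th:rd}}

\emph{A cost with zero regret.} Fix an arm and omit its superscript. For a function $e$, write $Q_{t+1}e(l)=\int e\,dQ_{t+1}(\cdot|l)$, and read such terms as zero when $t=K$. Put $e_t=V_t-\phi_t=A_t-G_t(A_t)$. Then (\ref{rec}) gives
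\begin{equation}\label{arec}
A_t=\delta_t+Q_{t+1}e_{t+1}.
\end{equation}
Suppose that $c_{t+1},\dots,c_K$ have been constructed. Each map $a\mapsto a-G_s(a)$ is continuous and non-decreasing. By backward induction in (\ref{arec}), $A_t$ is therefore a bounded, continuous, non-decreasing function of $L_t$ alone.

Define $b_t(p)=A_t\{\ell_t(p)\}$ and $c_t(p)=\int_0^pb_t$. This cost is convex. If $p<g_t(l)$, then $\ell_t(p)\le l$, so $b_t(p)\le A_t(l)$. If $p>g_t(l)$, then $\ell_t(p)\ge l$, so $b_t(p)\ge A_t(l)$. Hence $g_t(l)$ maximises $pA_t(l)-c_t(p)$ for every $l$. The regret is zero, and
\begin{equation}\label{erec}
e_t=(1-g_t)A_t+c_t(g_t).
\end{equation}

\emph{Identification.} A positive fraction of patients reach visit $t$ unrescued, and $L_t$ has full support given their history. So the monotone function $g_t$ is identified at its continuity points, and $\ell_t$ is identified.

For $l>\ell_t(p)$ we have $g_t(l)>0$, and the first regression in (\ref{rd}) equals $V_t(h,l)$. For $l<\ell_t(p)$ we have $g_t(l)<1$, and the second equals $U_t(h,l)$, because the later hazards are maximisers. Both $V_t$ and $U_t=V_t-A_t$ are continuous in $l$. Thus (\ref{rd}) equals $A_t\{\ell_t(p)\}$ for almost every $h$ at risk. This identifies $c^r$, and hence $\psi_r$.

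Theorem \ref{th:comp}(a) with $c=c^1$ gives $\beta_0\le\Phi_1-\Theta_0=\psi_1$. With $c=c^0$ it gives $\beta_1\ge\Theta_1-\Phi_0=\psi_0$.

\emph{Ordering under assumption \ref{as:b}.} Let $A^r_t$ and $e^r_t$ be computed in arm $r$ with its own cost $c^r$. Write $g_t$ for the common hazard, and put $d_t=c^0_t-c^1_t$. Then $\psi_0-\psi_1$ is the mean of $\sum_{t\le T\wedge K}d_t(g_t)$ under control minus its mean under active treatment. Define
\[
N_t=Q^0_{t+1}M_{t+1},\qquad M_t=d_t(g_t)+(1-g_t)N_t,\qquad x_t=A^0_t-A^1_t-N_t .
\]
Here $M_t$ is the expected remainder of that sum under control.

By (\ref{erec}), $e^0_t-e^1_t-M_t=(1-g_t)x_t$. Substituting this into (\ref{arec}) gives
\[
x_t=(\delta^0_t-\delta^1_t)+Q^0_{t+1}\{(1-g_{t+1})x_{t+1}\}+(Q^0_{t+1}-Q^1_{t+1})e^1_{t+1}.
\]
Since $e^1_{t+1}$ is non-decreasing, backward induction yields $x_t\ge0$.

Next we show by backward induction that $M_t$ is non-decreasing. The induction hypothesis makes $N_t$ non-decreasing. For $l<l'$, put $p=g_t(l)$ and $p'=g_t(l')$. Then
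\[
M_t(l')-M_t(l)=\int_p^{p'}\big[x_t\{\ell_t(q)\}+N_t\{\ell_t(q)\}-N_t(l)\big]dq+(1-p')\{N_t(l')-N_t(l)\}.
\]
This is non-negative, because $\ell_t(q)\ge l$ for $q>p$.

Consequently $Q^1_tM_t\le Q^0_tM_t$ for every $t$. A last backward induction shows that the expected remainder under active treatment is at most $M_t$. Averaging over $L_1$ gives $\psi_1\le\psi_0$. \qed

\subsection{Proof of theorem \ref{th:est}}

(a) Condition on the training sample and on $R=r$. Let $D_t=E(Z_t|H_t,T\ge t)-\phi_t$, with $D_{K+1}=0$. Put
\[
C_t=G_t(A_t)-G_t(\hat A_t)-\hat\gamma_t(A_t-\hat A_t),
\]
so that $0\le C_t\le\Lambda(\hat A_t-A_t)^2/2$. Then
\[
\phi_t-\hat U_t-G_t(\hat A_t)=\hat\gamma_t(V_t-\hat V_t)+(1-\hat\gamma_t)(U_t-\hat U_t)+C_t .
\]
Taking conditional expectations in step 3 gives
\[
D_t=(g_t-\hat g_t)\{w_{1t}(V_t-\hat V_t)-w_{0t}(U_t-\hat U_t)\}-C_t+(1-g_t)w_{0t}E(D_{t+1}|H_t).
\]
Iterate this identity. The factors $1-g_s$ multiply to the probability of being at risk, and each weight is at most $W$, which proves the bound.

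Given the training sample and the arm assignments, $\hat\psi$ is a difference of two means of independent bounded variables. The Lindeberg theorem and Chebyshev's inequality give the limit law and the consistency of $\hat\sigma$.

(b) Use stars for quantities computed under $c^*$. We have $|G_t-G^*_t|\le\epsilon$, and $u\mapsto u+G_t(V_t-u)$ is 1-Lipschitz. Hence $|A_t-A^*_t|\le(K-t)\epsilon$.

Let $\xi_t=A^*_t+(c_t-c^*_t)'(g_t)$, so that $|A_t-\xi_t|\le K\epsilon$. The concave functions $p\xi_t-c_t(p)$ and $pA^*_t-c^*_t(p)$ have the same one-sided derivatives at $g_t$. On $\{T\ge t\}$, the hazard $g_t$ maximises the second, and hence also the first. Thus $g_t=\gamma_t(\xi_t)$, and
\[
B_t(A_t,g_t)=G_t(A_t)-G_t(\xi_t)-\gamma_t(\xi_t)(A_t-\xi_t)\le\Lambda K^2\epsilon^2/2 .
\]
Summing over $t$ in (\ref{reg}) completes the proof. \qed

\end{appendices}
\end{document}
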